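\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\Large On the denominator of harmonic sums with missing terms
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Let $1<n_1<\dots<n_k$ be integers whose reciprocals add up to $1$. Erd\H os and Graham \cite[p. 33]{EG} ask whether two successive $n_i$ must differ by at least $3$. Up to finitely many exceptions, this was known to follow from an unproved conjecture on prime pairs. We prove it unconditionally, again up to finitely many exceptions. In fact, if $b\ge 2.7a$ and $b$ is large, the denominator of $\frac1a+\dots+\frac1b$ stays above $\exp(b^{1-\epsilon})$ however one deletes non-adjacent terms. The main step is to show that, for large $x$, the interval $[x,2.7x]$ contains two consecutive integers that are both bounded multiples of primes. We also disprove a conjecture of Shiu on the sum without missing terms.

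\tableofcontents

\section{Introduction}
\subsection{Introduction}
Given a bounded sequence of integers $r_i$, write $\sum_{i=a}^b r_i/i=u_{a,b}/v_{a,b}$ in lowest terms. For periodic sequences, van Doorn \cite{vD} studied how primes drop out of the denominator $v_{a,b}$, and so answered a question of Erd\H os and Graham. He also showed that little of this survives without periodicity, and raised questions about non-periodic sequences in which some $r_i$ vanish. For such sequences there is an older and more basic problem: can \emph{every} prime drop out?

If $r_i=1$ throughout and $b>a$, it cannot, by a theorem of K\"ursch\'ak \cite{Ku}. Erd\H os and Graham \cite[p. 33]{EG} ask about the next case, in which isolated terms may be missing. Does
\[
1=\frac1{n_1}+\dots+\frac1{n_k},\qquad 1<n_1<\dots<n_k,
\]
imply $\max(n_{i+1}-n_i)\ge3$? The example $\frac12+\frac13+\frac16$ shows that $3$ would be optimal. This is Problem 287 in \cite{Bl}. As recorded there, it would follow for all but finitely many representations if every large interval $[x,2x]$ contained a prime $p$ with $\frac{p+1}2$ prime. We are not aware of an earlier unconditional proof.

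Primes enter because a bounded multiple of a large prime cannot occur among the $n_i$. Two consecutive integers of this kind therefore force a gap. The Maynard--Tao sieve \cite{Ma}, combined with a construction of Heath-Brown \cite{HB} in the manner of \cite{GGPY}, gives infinitely many such pairs. However, the $n_i$ need only span a ratio of about $e$, so a pair is required in \emph{every} interval of that ratio. This calls for some control over which linear forms the sieve makes prime. Such control was obtained by Banks, Freiberg and Maynard \cite{BFM} and improved by Pintz \cite{Pi} and Merikoski \cite{Me}. Merikoski finds primes in two out of any four large groups of forms. In our setting that corresponds to a ratio of about $3$, which is not enough.

A companion question \cite[p. 34]{EG}, Problem 291 in \cite{Bl}, asks whether the denominator of $1+\frac12+\dots+\frac1n$ equals $\operatorname{lcm}(1,\dots,n)$ infinitely often. Shiu \cite{Sh} conjectured that the number of such $n\le x$ lies between two positive multiples of $x/\log x$. Wu and Yan \cite{WY} proved that these $n$ have lower density zero, assuming that the numbers $1/\log p$ are linearly independent over $\mathbb Q$.

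\subsection{Overview of results}
Section \ref{main} contains the main result. Every large interval $[x,2.7x]$ contains many pairs of consecutive bounded multiples of primes (Theorem \ref{pairs}). Hence harmonic sums with isolated missing terms have very large denominators (Theorem \ref{denom}), and the question on gaps has a positive answer in all but finitely many cases (Corollary \ref{gaps}). We do not show that there are no exceptions at all.

Section \ref{classical} is independent of Section \ref{main}. There we prove that the denominator of $1+\dots+\frac1n$ is smaller than $\operatorname{lcm}(1,\dots,n)$ throughout intervals $[x,Kx]$ with $K$ arbitrarily large (Theorem \ref{long}). It follows that Shiu's conjecture is false.

\subsection{Notation and definitions}
The letter $p$ denotes a prime, $e_p$ is the $p$-adic valuation, and $(m,n)$ is the greatest common divisor. As usual $\varphi$, $\tau$ and $\gamma$ are Euler's function, the divisor function and Euler's constant. We put $\ee(y)=\exp(2\pi\mathrm{i}y)$. In a fraction $\bar d/c$, the bar denotes the inverse modulo $c$.

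From Section \ref{majorant} to Section \ref{finish}, the constants implied by $O(\epsilon)$, $O(\sqrt\epsilon)$ and $\asymp$ are absolute. All other implied constants there may depend on every parameter that is fixed before $N$ tends to infinity.

\section{Sums with missing terms}\label{main}
\subsection{Proof strategy}
Our aim is the following theorem.

\begin{theorem}\label{pairs}
There is an absolute constant $C$ such that, as $x\to\infty$, at least $x^{1-o(1)}$ integers $m$ satisfy $x\le m<m+1\le2.7x$ and have both $m$ and $m+1$ of the form $lp$ with $l\le C$.
\end{theorem}

We first deduce its consequences in Section \ref{assume}. In Section \ref{forms} we construct eleven groups of linear forms, in such a way that prime values in any four of the groups produce a suitable $m$. It then suffices to find a probability measure under which each group contains a prime with probability greater than $\frac3{11}$.

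Maynard's weights (Section \ref{weights}) make the expected number of primes in a group large. To prevent these primes from being concentrated on an unlikely event, we bound their number by a sum of sieve majorants and show that this sum is nearly constant. A majorant of level $N^\theta$ loses a factor $2/\theta$, so the resulting probability is about $\theta/2$. We therefore need $\theta>\frac6{11}$, whereas counting in residue classes only allows $\theta<\frac12$. In Section \ref{kloos} we reach $\theta=\frac{11}{20}$ by means of Kloosterman sums. This step is modelled on the variance estimates used to find almost primes in almost all very short intervals, see \cite[Chapter 6]{FI} and in particular Matom\"aki \cite{Mat}.

\subsection{Under the assumption of consecutive near-primes}\label{assume}
\begin{theorem}\label{denom}
Let $r\ge1$ and $\epsilon>0$, and let $b$ be large in terms of $r$ and $\epsilon$. Suppose that $b\ge2.7a$, and that $r_a,\dots,r_b$ are integers in $[0,r]$ with no two consecutive zeros. Then $v_{a,b}>\exp(b^{1-\epsilon})$.
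\end{theorem}

\begin{proof}
Apply Theorem \ref{pairs} with $x=b/2.7\ge a$. One member of each pair $m,m+1$ has a non-zero numerator. Write it as $lp$ with $l\le C$, so that $p\ge x/C$. The multiples of $p$ in $[a,b]$ contribute $\frac1p\sum_j r_{jp}/j$ to our sum, where $j\le2.7C$. Now $\sum_j r_{jp}/j$ is a positive fraction whose numerator and denominator are bounded in terms of $r$. For large $b$ neither is divisible by $p$, and so $p\mid v_{a,b}$. Each $p$ arises from boundedly many $m$, which gives $b^{1-o(1)}$ distinct prime divisors of $v_{a,b}$.
\end{proof}

\begin{corollary}\label{gaps}
There are only finitely many sets of positive integers $n_1<\dots<n_k$ for which $\sum 1/n_i$ is an integer and $n_{i+1}-n_i\le2$ for all $i$.
\end{corollary}

\begin{proof}
If $n_k\ge2.7n_1$, then Theorem \ref{denom} bounds $n_k$. Otherwise $1\le\sum1/n_i\le1/n_1+\log2.7$. As $2.7<e$, this bounds $n_1$ and hence $n_k$.
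\end{proof}

\subsection{Eleven groups of linear forms}\label{forms}
Let $J$ be a positive integer, put $k=11\cdot2^J$, and split $\{1,\dots,k\}$ into groups $I_0,\dots,I_{10}$ of equal size. Sets with the divisibility property below go back to Heath-Brown \cite{HB}. We also need to prescribe their shape.

\begin{lemma}\label{special}
There exist $X>0$ and distinct positive integers $a_1,\dots,a_k$ such that $a_j-a_i$ divides $a_i$ for all $i\ne j$, and such that
\[
|a_j-a_i-(u'-u)X|<0.01X\qquad(i\in I_u,\ j\in I_{u'}).
\]
\end{lemma}

\begin{proof}
Put $M=\prod_{p\le k^4}p^{k+1}$ and $X=100MY$, where $Y$ is a large integer. For $i\in I_u$, choose $d_i$ independently and uniformly from the $Y$ integers in $[uX,(u+0.01)X)$ that satisfy $d_i\equiv p^i\pmod{p^{k+1}}$ for all $p\le k^4$. The $d_i$ are distinct, since $e_2(d_i)=i$.

Let $p>k^4$. Each $d_i$ falls in a given class modulo $p$ with probability at most $1/p+1/Y$. Of two distinct pairs of indices, one contains an index that is missing from the other. So $p$ divides both of the corresponding differences with probability at most $2/p^2+2/Y^2$. Summing over fewer than $k^4/4$ choices of two pairs and over $k^4<p\le11X$ gives at most $\frac12+O_k(1/Y)<1$. We can thus fix the $d_i$ so that each $p>k^4$ divides $d_j-d_i$ for at most one pair $\{i,j\}$.

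By the Chinese Remainder Theorem there is a positive multiple $n_0$ of $M$ with $n_0\equiv-d_i\pmod{p^f}$ whenever $p>k^4$ and $f=e_p(d_j-d_i)\ge1$. Put $a_i=n_0+d_i$. Then $e_p(a_i)\ge e_p(a_j-a_i)$ holds for $p>k^4$ by construction. For $p\le k^4$ it holds because $e_p(a_i)=i$ and $e_p(a_j-a_i)=\min(i,j)$.
\end{proof}

Define
\[
A=\big((2k)!\,a_1\cdots a_k\big)^2,\qquad A_i=A/a_i,\qquad \ell_i(n)=A_in+1.
\]
Each $A_i$ has the same prime divisors as $A$, and these never divide $\ell_i(n)$. If $p\nmid A$, then $p>2k$, and the $k$ forms have $k$ distinct roots $-a_i/A$ modulo $p$. Call an integer $n$ \emph{good} if at least four of the groups contain an index $i$ with $\ell_i(n)$ prime.

\begin{lemma}\label{good}
For a suitable $J$, the interval $[N,1.001N]$ contains at least $N^{1-o(1)}$ good integers as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pairs}, assuming Lemma \ref{good}]
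Among any $u_1<u_2<u_3<u_4$ in $\{0,\dots,10\}$, two differ by an amount in $[3,8]$. Indeed, suppose not, so that $u_4-u_1\ge9$. If $u_3-u_1=2$, then $u_4-u_3\in\{7,8\}$. Otherwise $(u_1,u_3,u_4)=(0,9,10)$, and one of $u_2$ and $9-u_2$ lies in $[3,8]$.

For a good $n$ we therefore have indices $i,j$ with $\ell_i(n)$ and $\ell_j(n)$ prime and $2.99X<a_j-a_i<8.01X$. Put $m=(An+a_i)/(a_j-a_i)$. Then
\[
m=\frac{a_i}{a_j-a_i}\,\ell_i(n),\qquad m+1=\frac{a_j}{a_j-a_i}\,\ell_j(n),
\]
and both multipliers are integers of size at most $C:=\max_i a_i$. Take $N=8.01Xx/A$. Since $1.001\cdot8.01/2.99<2.69$, we have $x\le m<m+1\le2.7x$ for large $x$. Each $m$ comes from at most $k^2$ values of $n$.
\end{proof}

\subsection{A majorant for the primes}\label{majorant}
It remains to prove Lemma \ref{good}. Put $\eta=0.001$. We choose, in this order, a small $\epsilon>0$, then $J$ large in terms of $\epsilon$, then the forms $\ell_i$, and then $\delta>0$ small in terms of $\epsilon$ and $J$. Finally $N$ tends to infinity. Set
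\[
z_0=N^\delta,\qquad z=N^{\epsilon\eta/4},\qquad D=N^{0.55}.
\]
Let $P_0$ and $P_1$ be the products of the primes $p\nmid A$ with $p\le z_0$ and with $z_0<p\le z$ respectively, and put $P=P_0P_1$. Fix a smooth function $\psi\ge0$, not identically zero, supported on $[1,1.001]$, and put $\Psi=N\int\psi$.

We use Rosser's upper bound weights. Put $\lambda_d=(-1)^h$ if $d=p_1\cdots p_h$ with $h\ge0$, $D^{1/3}>p_1>\dots>p_h>z$ and
\[
p_1\cdots p_{m-1}p_m^3<D\qquad\text{for all odd }m\le h.
\]
Otherwise put $\lambda_d=0$. These weights are supported on $d<D$. Let $\nu(n)=\sum_{d\mid n}\lambda_d$ and $\kappa=\sum_d\lambda_d/d$. By the linear sieve (\cite{Iw1} or \cite[Chapter 12]{FI}) we have $\nu\ge0$ and
\begin{equation}\label{kappa}
0\le\kappa\le\Big(\frac{2e^\gamma}3+o(1)\Big)\prod_{z<p<D^{1/3}}\Big(1-\frac1p\Big)=\big(2e^\gamma+o(1)\big)\frac{\log z}{\log D}.
\end{equation}
Clearly $\nu(p)=1$ for $p>D$. By counting prime factors larger than $z$ we also get
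\begin{equation}\label{bounded}
\nu(n)\le B_\epsilon:=2^{8/(\epsilon\eta)}\qquad(1\le n\le N^2).
\end{equation}
The following observation is due to Iwaniec \cite{Iw2}.

\begin{lemma}\label{factor}
If $\lambda_f\ne0$, then $f=f_1f_2$ with $f_1\le N^{0.44}$ and $f_2\le N^{0.11}$.
\end{lemma}

\begin{proof}
Write $f=p_1\cdots p_h$ as above. The defining conditions imply $p_1\cdots p_{m-1}p_m^2<D$ for every $m\le h$. Distribute the primes over the two factors one at a time. If $p_m$ fitted in neither factor, we would have $p_1\cdots p_{m-1}p_m^2>N^{0.44}N^{0.11}=D$.
\end{proof}

\subsection{Beyond the square root}\label{kloos}
Let $\kappa'=\sum_{(d,f)=1}\lambda_d\lambda_f/(df)$. Any common prime factor of $d$ and $f$ in the support exceeds $z$, so $\kappa'=\kappa^2+O(z^{-1}\log^2N)$.

\begin{lemma}\label{correlation}
Let $i\ne j$, $q\mid P$, $q\le N^\eta$ and $c\in\mathbb Z$. Then
\[
\sum_{n\equiv c\ (\mathrm{mod}\ q)}\psi\Big(\frac nN\Big)\nu(\ell_i(n))\,\nu(\ell_j(n))=\frac{\kappa'\Psi}q+O(N^{1-3\eta}).
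\]
\end{lemma}

\begin{proof}
Put $Q=A_iq$ and $\Delta=A_j-A_i\neq0$. We expand both majorants, with $d\mid\ell_i(n)$ and $f\mid\ell_j(n)$. For large $N$, both $d$ and $f$ are coprime to $AQ\Delta$. They are also coprime to each other, since $A_j\ell_i(n)-A_i\ell_j(n)=\Delta$. With $\ell_i(n)=dm$, the conditions on $n$ become
\[
dm\equiv A_ic+1\pmod Q,\qquad A_jdm\equiv\Delta\pmod f.
\]
By Poisson summation in $m$, the coefficient of $\lambda_d\lambda_f$ equals
\[
\frac1{Qf}\sum_{h\in\mathbb Z}\ee\Big(\frac{h(A_ic+1)\overline{df}}Q+\frac{h\Delta\overline{A_jQd}}f\Big)\int\psi\Big(\frac{dy-1}{A_iN}\Big)\ee\Big(\frac{-hy}{Qf}\Big)\,dy.
\]
The term $h=0$ is $\Psi/(dfq)$, and these terms give the main term.

Split the rest into $O(\log^2N)$ ranges $D_1/2<d\le D_1$ and $F/2<f\le F$, with $D_1,F\le D$. By repeated integration by parts, the terms with $|h|>H:=D_1FN^{2\eta-1}$ are negligible. We may thus assume $H\ge1$. The variable $y$ is confined to an interval of length $O(N/D_1)$. After fixing $y$ and the class of $d$ modulo $Q$, we see that our range contributes $O\big(N(D_1F)^{-1}\sup|S|\big)$, where $S$ runs over sums of the form
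\[
S=\sum_{d\le D_1}\alpha_d\sum_{\substack{F/2<f\le F\\ \lambda_f\ne0,\ (d,f)=1}}\ \sum_{0<|h|\le H}\beta_{h,f}\,\ee\Big(\frac{h\Delta\overline{A_jQd}}f\Big),\qquad|\alpha_d|,|\beta_{h,f}|\le1.
\]
It suffices to prove $S\ll D_1FN^{-4\eta+o(1)}$.

For each $f$, fix one factorization $f=f_1f_2$ as in Lemma \ref{factor}. Apply the Cauchy--Schwarz inequality in $d$ and $f_1$, and expand the square. With $t=hf_2'-h'f_2$ and $g=f_1f_2f_2'$, this gives
\begin{equation}\label{cs}
|S|^2\le D_1N^{0.44}\sum_{f_1,f_2,f_2',h,h'}\Bigg|\sum_{\substack{d\le D_1\\(d,g)=1}}\ee\Big(\frac{t\Delta\overline{A_jQd}}g\Big)\Bigg|.
\end{equation}
Here $f_1f_2$ and $f_1f_2'$ are the chosen factorizations of two integers in the range of $f$.

First let $t=0$. There are $O(FH)$ choices for $(f_1,f_2',h)$, and each leaves $N^{o(1)}$ choices for $(h',f_2)$. These terms contribute at most $D_1FHN^{o(1)}$ to the outer sum in \eqref{cs}.

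Now let $t\ne0$. Completing the sum and using Weil's bound (see \cite[Chapters 11 and 12]{IK}) gives the standard estimate
\[
\sum_{\substack{d\le D_1\\(d,g)=1}}\ee\Big(\frac{b\bar d}g\Big)\ll N^{o(1)}\Big(g^{1/2}(b,g)^{1/2}+\frac{D_1(b,g)}g\Big)
\]
for every integer $b$. In our case $(b,g)=(t,g)\le2HN^{0.11}$ and $F/2<g\le N^{0.66}$. The second term in brackets is thus $O(N^{0.22})$, and the inner sum in \eqref{cs} is at most $N^{0.33+o(1)}(t,g)^{1/2}$.

To average the last factor, note that $(t,f_2)\le(h,f_2)(f_2,f_2')$, and similarly for $f_2'$. Hence
\[
(t,g)^{1/2}\le(t,f_1)\,(h,f_2)\,(h',f_2')\,(f_2,f_2').
\]
We sum over $f_1$, then over $h$ and $h'$, and then over $f_2'$ and $f_2$, using $\sum_{1\le m\le y}(m,n)\le y\tau(n)$. The terms with $t\ne0$ then contribute at most $N^{0.33+0.44+0.22+o(1)}H^2$. Altogether
\[
\frac{|S|^2}{(D_1F)^2}\ll N^{o(1)}\big(D_1N^{0.44+2\eta-1}+D_1N^{1.43+4\eta-2}\big)\ll N^{-8\eta+o(1)},
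\]
because $D_1\le N^{0.55}$.
\end{proof}

Call a function $G$ on $\mathbb Z$ \emph{simple} if it is a linear combination of indicators of residue classes to moduli $q\mid P$ with $q\le N^\eta$, and the absolute values of the coefficients belonging to $q$ add up to $O(\tau(q)^{O(1)})$. Let $\av G$ be its mean over all $n$ modulo $P$, and let $\av G_i$ be its mean over those $n$ with $(\ell_i(n),P)=1$. Write $\chi$ for the indicator of the primes.

\begin{lemma}\label{simple}
For simple $G$ and $i\ne j$ we have, up to errors $O(N\log^{-k-1}N)$,
\begin{align*}
\textstyle\sum_n\psi(n/N)G(n)&=\Psi\av G,\\
\textstyle\sum_n\psi(n/N)G(n)\nu(\ell_i(n))&=\kappa\Psi\av G,\\
\textstyle\sum_n\psi(n/N)G(n)\nu(\ell_i(n))\nu(\ell_j(n))&=\kappa'\Psi\av G,\\
\textstyle\sum_n\psi(n/N)G(n)\chi(\ell_i(n))&=\frac{(1+o(1))A}{\varphi(A)\log N}\Psi\av G_i.
\end{align*}
\end{lemma}

\begin{proof}
The coefficients of $G$ have total size at most $N^{\eta+o(1)}$. For a single class, the errors in the first three formulas are $O(1)$, $O(D)$ and $O(N^{1-3\eta})$, the last by Lemma \ref{correlation}. In the fourth formula, a class $c$ modulo $q$ contributes nothing unless $(\ell_i(c),q)=1$. In that case we are counting primes in a reduced class modulo $A_iq$. The formula then follows by partial summation from the Bombieri--Vinogradov theorem with divisor weights (see \cite[Chapter 17]{IK}), as $A_i/\varphi(A_i)=A/\varphi(A)$.
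\end{proof}

\subsection{Weights that favour primes}\label{weights}
We recall the fundamental lemma of sieve theory \cite[Lemma 6.3]{IK}. Let $K\ge1$, let $t$ be large in terms of $K$, and let $R$ be a product of distinct primes not exceeding $y$. There are weights $\beta^\pm_d\in[-1,1]$, supported on the divisors $d\le y^t$ of $R$, such that
\[
\sum_{d\mid m}\beta_d^-\le1_{(m,R)=1}\le\sum_{d\mid m}\beta_d^+,\qquad
\sum_d\beta_d^\pm g(d)=\big(1+O_K(e^{-t})\big)\prod_{p\mid R}(1-g(p))
\]
for all $m$ and all multiplicative $g$ with $0\le g(p)\le\min(K/p,\frac12)$ for $p\mid R$. We apply it twice, both times with $y^t=N^{\eta/4}$.

First take $R=P_0$, $y=z_0$ and $K=k$, and let $\omega(n)\ge0$ be the sum of the $\beta_d^+$ over $d\mid\ell_1(n)\cdots\ell_k(n)$. The densities for $\av\omega$ and $\av\omega_i$ are $g(p)=\frac kp$ and $g(p)=\frac{k-1}{p-1}$. For small enough $\delta$, Mertens' theorem therefore gives
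\begin{equation}\label{omega}
\av\omega\gg\log^{-k}N,\qquad\frac{\av\omega_i}{\av\omega}=(1+O(\epsilon))\frac{\varphi(A)}Ae^\gamma\log z_0.
\end{equation}

Next take $R=P_1$, $y=z$ and $K=1$, so that $t=1/\epsilon$. Write $\rho(m)=1_{(m,P_1)=1}$ and $\rho^\pm(m)=\sum_{d\mid m}\beta_d^\pm$. Then $\rho^-\le\rho\le\rho^+$ and
\begin{equation}\label{rho}
\sum_d\frac{\beta_d^\pm}d=(1+O(\epsilon))V,\qquad V:=\frac{\log z_0}{\log z}.
\end{equation}

For the primes dividing $P_1$ we use a version of Maynard's weights \cite{Ma}. From now on $s$ and $s_i$ denote divisors of $P_1$. For $z_0\le y\le z$ we have
\begin{equation}\label{mass}
\sum_{s\le y}\frac1{\varphi(s)}\asymp\frac{\log y}{\log z_0}.
\end{equation}
Indeed, the sum is at most $\prod_{z_0<p\le y}(1-1/p)^{-1}$, and multiplying it by $\prod_{p\le z_0}(1-1/p)^{-1}$ gives at least $\sum_{m\le y}1/m$.

Put $Z=z^{\epsilon/(kJ)}$, which exceeds $z_0$ if $\delta$ is small, and define
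\[
w(s)=\sum_{j=1}^J2^{-j}1_{s\le Z^{2^j}},\qquad W_1=\sum_s\frac{w(s)}{\varphi(s)},\qquad W_2=\sum_s\frac{w(s)^2}{\varphi(s)}.
\]
The function $w$ vanishes for $s>\sqrt z$. If $j$ is the least index with $s\le Z^{2^j}$, then $2^{-j}\le w(s)<2^{1-j}$. With $M=\log Z/\log z_0$, it follows from \eqref{mass} that
\begin{equation}\label{moments}
W_1\asymp JM,\qquad W_2\asymp M,\qquad\sum_s\frac{w(s)^2\log s}{\varphi(s)}=O(\epsilon)\frac{M\log z}k.
\end{equation}
For the last estimate, note that each $j$ contributes at most an absolute constant times $M\log Z$.

Let $\xi_s(m)=\prod_{p\mid s}(1-p1_{p\mid m})$ and
\[
\Phi(n)=\sum_{s_1\cdots s_k\le z}\ \prod_{i=1}^k\frac{w(s_i)}{\varphi(s_i)}\xi_{s_i}(\ell_i(n)).
\]
Define $\Phi_i$ by replacing the factor $\xi_{s_i}(\ell_i(n))$ with $1$, and $\Phi_{ij}$ by doing so for both $i$ and $j$. Thus $\Phi(n)=\Phi_i(n)$ whenever $\rho(\ell_i(n))=1$, and similarly for $\Phi_{ij}$.

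\begin{lemma}\label{means}
For $i\ne j$ we have
\begin{align*}
\av{\Phi^2}&=(1+O(\epsilon))W_2^k,\\
\av{\Phi_i^2}_i&=(1+O(\epsilon))W_1^2W_2^{k-1},\\
\av{\Phi_i^2\rho^\pm(\ell_i)}&=(1+O(\epsilon))VW_1^2W_2^{k-1},\\
\av{\Phi_{ij}^2\rho^+(\ell_i)\rho^+(\ell_j)}&\le(1+O(\epsilon))V^2W_1^4W_2^{k-2}.
\end{align*}
Moreover, each of the functions averaged here is simple, also after multiplication by $\omega$.
\end{lemma}

\begin{proof}
Each of the functions can be expanded as $\sum_{\mathbf d}\alpha_{\mathbf d}\prod_m1_{d_m\mid\ell_m(n)}$, with $d_m\mid P_1$ and $d_1\cdots d_k\le N^{3\eta/4}$. The coefficients are $O(1)$. For $\Phi$, $\Phi_i$ and $\Phi_{ij}$ this follows from \eqref{mass}, and it persists under products because each $d_m$ has at most $1/\delta$ prime factors. The claim about simple functions follows.

The mean of such an expansion is $\sum_{\mathbf d}\alpha_{\mathbf d}/(d_1\cdots d_k)+o(1)$. Indeed, a tuple that is not pairwise coprime has mean zero, and all such tuples together contribute $O(z_0^{-1}\log^kN)$ to this sum. The same holds for $\av{\Phi_i^2}_i$, where $d_i=1$ and $d_m$ is replaced by $\varphi(d_m)=d_m(1+O(1/z_0))$. All claimed main terms are $\gg1$. We may therefore compute as if the events $p\mid\ell_m(n)$, for $p\mid P_1$ and $1\le m\le k$, were independent with probabilities $1/p$.

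In that model, $\xi_s(\ell_m)\xi_{s'}(\ell_m)$ has mean $\varphi(s)$ if $s=s'$, and mean $0$ otherwise. Let $S_1,\dots,S_k$ be independent random variables that take the value $s$ with probability $w(s)^2/(\varphi(s)W_2)$. By \eqref{moments} and Markov's inequality, $S_1\cdots S_k\le\sqrt z$ with probability $1-O(\epsilon)$. By orthogonality, the mean of $\Phi^2$ is $W_2^k$ times the probability that $S_1\cdots S_k\le z$. This gives the first formula.

In the same way, the mean of $\Phi_i^2$ is $W_2^{k-1}$ times the expectation of
\[
\Bigg(\sum_{s\le z/\prod_{m\ne i}S_m}\frac{w(s)}{\varphi(s)}\Bigg)^2.
\]
This square never exceeds $W_1^2$, and equals $W_1^2$ when $S_1\cdots S_k\le\sqrt z$. Likewise the mean of $\Phi_{ij}^2$ is at most $W_1^4W_2^{k-2}$. Finally, $\Phi_i$ does not involve $\ell_i$, and $\Phi_{ij}$ involves neither $\ell_i$ nor $\ell_j$. So the factors $\rho^\pm$ split off, and we apply \eqref{rho}.
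\end{proof}

\subsection{Consecutive near-primes exist}\label{finish}
\begin{proof}[Proof of Lemma \ref{good}]
Choose $n$ at random, with probability proportional to $\psi(n/N)\omega(n)\Phi(n)^2$. The function $\omega$ depends only on $n$ modulo $P_0$, and the functions in Lemma \ref{means} depend only on $n$ modulo $P_1$. The mean of such a product is therefore the product of the means. In particular, by Lemmas \ref{simple} and \ref{means}, the total weight is $(1+O(\epsilon))\Psi\av\omega W_2^k\gg N\log^{-k}N$, so the errors in Lemma \ref{simple} are negligible.

Put $T_i=\rho(\ell_i(n))\nu(\ell_i(n))$. By \eqref{bounded} we have $\chi(\ell_i(n))\le T_i\le B_\epsilon$. Define
\[
\sigma=\frac{e^\gamma\log z_0}{\log N}\cdot\frac{W_1^2}{W_2},\qquad\Lambda=\frac{\kappa V\log N}{e^\gamma\log z_0}.
\]
By \eqref{moments} and \eqref{kappa},
\[
k\sigma\asymp\epsilon^2J,\qquad0\le\Lambda\le\frac{2\log N}{\log D}+o(1)=\frac{40}{11}+o(1).
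\]
We claim that, for $i\ne j$,
\begin{equation}\label{three}
\E\,\chi(\ell_i(n))=(1+O(\epsilon))\sigma,\quad\E\,T_i=(\Lambda+O(\epsilon))\sigma,\quad\E\,T_iT_j\le(\Lambda^2+O(\epsilon))\sigma^2.
\end{equation}
In the first two expectations we may replace $\Phi$ by $\Phi_i$, and in the third by $\Phi_{ij}$. The first formula now follows from Lemma \ref{simple}, Lemma \ref{means} and \eqref{omega}. In the other two, all factors are non-negative, so we may bound $\rho$ by $\rho^\pm$. The same two lemmas then apply.

Fix a group $I_u$, and put
\[
U=\sum_{i\in I_u}\chi(\ell_i(n)),\qquad Y=\sum_{i\in I_u}T_i,\qquad\mu=\frac{k\sigma}{11}.
\]
Take $J$ so large that $\mu\ge B_\epsilon/\epsilon$. By \eqref{three} and $T_i^2\le B_\epsilon T_i$, we have
\[
\E\,Y=(\Lambda+O(\epsilon))\mu,\qquad\E\,Y^2\le(\Lambda^2+O(\epsilon))\mu^2.
\]
Hence $\E\,|Y-\Lambda\mu|=O(\sqrt\epsilon)\mu$. Since $U\le Y1_{U>0}$, it follows that
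\[
(1+O(\epsilon))\mu=\E\,U\le\Lambda\mu\,\Prob(U>0)+O(\sqrt\epsilon)\mu.
\]
So every group contains a prime with probability at least $\frac{11}{40}-O(\sqrt\epsilon)$.

Now $11\cdot\frac{11}{40}=3.025$. For small enough $\epsilon$, the expected number of groups containing a prime is therefore at least $3.02$. As there are only eleven groups, $n$ is good with probability at least $0.02/8$. Finally, $\Phi(n)=O(1)$ and $\omega(n)\le\tau(\ell_1(n)\cdots\ell_k(n))=N^{o(1)}$. Each single $n$ thus has probability at most $N^{-1+o(1)}$, and the lemma follows.
\end{proof}

\section{The classical case}\label{classical}
We now take $r_i=1$ for all $i$. Write $H_n=1+\dots+\frac1n=u_n/v_n$ in lowest terms, and put $L_n=\operatorname{lcm}(1,\dots,n)$.

\subsection{Reciprocals of logarithms}
Let $\mathcal L$ be the set of complex $z$ for which $e^z$ is algebraic. We use the Waldschmidt--Masser theorem in the form given in \cite[Section 1]{Da}. Suppose that an $m\times n$ matrix $M$ with entries in $\mathcal L$ has rank below $mn/(m+n)$. Then there are invertible rational matrices $B$ and $B'$ such that $BMB'$ has an $m'\times n'$ block of zeros in its top right corner, with $m'/m+n'/n>1$.

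\begin{lemma}\label{rank}
A $\mathbb Q$-subspace of $\mathbb R$ of dimension $n\ge1$ contains $1/\log p$ for at most $n^2-n+1$ primes $p$.
\end{lemma}

\begin{proof}
We first derive a known bound, see Emsalem \cite{Em}.\footnote{Pa\'nkowski \cite{Pa} uses Emsalem's theorem for a similar purpose.} Suppose that $w\in\mathbb R^n$ has $\mathbb Q$-independent coordinates, and that $m$ vectors in $\mathcal L^n$ are $\mathbb Q$-independent and orthogonal to $w$. We claim that $m\le n(n-1)$.

This is clear for $n=1$, and we use induction on $n$. If $m>n(n-1)$, the matrix with these vectors as rows has rank at most $n-1<mn/(m+n)$. After rational changes of basis, which preserve our hypotheses, $m'\ge1$ of the rows vanish outside the first $n_1=n-n'$ coordinates. Here $1\le n_1<n$ and $m'>mn_1/n>n_1(n_1-1)$, which contradicts the induction hypothesis.

Now let the coordinates of $w$ be a basis of the given subspace, and write $1/\log p_j=b_j\cdot w$ with $b_j\in\mathbb Q^n\setminus\{0\}$ for distinct primes $p_0,\dots,p_m$. The vectors $z_j=(\log p_j)b_j$ are $\mathbb Q$-independent, because the $\log p_j$ are, and they satisfy $z_j\cdot w=1$. Apply the claim to $z_1-z_0,\dots,z_m-z_0$.
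\end{proof}

A machine-checked but unrefereed proof that the logarithms of the primes are algebraically independent is reported in \cite{La}. It would replace Lemma \ref{rank} and make the theorem of Wu and Yan unconditional. We do not rely on it.

\subsection{Long gaps}
Our starting point is an observation of Shiu \cite[Theorem 2]{Sh}:
\begin{equation}\label{shiu}
\text{if }p\mid u_l,\ j\ge1\text{ and }lp^j\le n<(l+1)p^j,\text{ then }v_n<L_n.
\end{equation}
Indeed, $H_n$ is the sum of $H_l/p^j$ and of terms $1/i$ with $p^j\nmid i$. So $p^j$ does not divide $v_n$, although it divides $L_n$.

Wu and Yan place the intervals with $l=p-1$ side by side, which requires their hypothesis. We use one prime for each $l$ instead. These intervals nearly fit together without any independence assumption, and Lemma \ref{rank} lets us close the remaining holes.

\begin{theorem}\label{long}
For every $K$ there are arbitrarily large $x$ such that $v_n<L_n$ for all $n\in[x,Kx]$.
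\end{theorem}

\begin{proof}
It suffices to treat intervals $[2x,(K+1)x]$ for integers $K\ge2$. For $2\le l\le K$ we have $H_l>1$, so we can pick a prime $p_l\mid u_l$. By Lemma \ref{rank} we can successively choose odd primes $q_2,\dots,q_{K+1}$ such that $1/\log q_l$ lies outside the rational span of all the $1/\log p_j$ and the earlier $1/\log q_j$. Put $\theta=1/(4\max_l q_l)$.

No rational relation between these reciprocals involves any $q_l$. By Kronecker's theorem there are thus arbitrarily large $x$ such that
\begin{itemize}
\item $\log x$ is within $\theta$ of a multiple of $\log p_l$, for $2\le l\le K$;
\item $\log(lx)+\frac1{2q_l}$ is within $\theta$ of a multiple of $\log q_l$, for $2\le l\le K+1$,
\end{itemize}
where all distances are strictly smaller than $\theta$. Let $n\in[2x,(K+1)x]$.

If $lxe^\theta<n<(l+1)xe^{-\theta}$ for some $2\le l\le K$, then the first condition gives $lp_l^j<n<(l+1)p_l^j$ for some $j\ge1$, and \eqref{shiu} applies.

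Otherwise $|\log n-\log(lx)|\le\theta$ for some $2\le l\le K+1$. With $q=q_l$, the second condition gives $q^{j+1}e^{-1/q}<n<q^{j+1}$ for some $j\ge1$. Hence $(q-1)q^j<n<q^{j+1}$. Pairing $\frac1i$ with $\frac1{q-i}$ shows that $q\mid u_{q-1}$, so \eqref{shiu} applies again.
\end{proof}

\begin{corollary}
Let $\mathcal Q(x)$ count the $n\le x$ with $v_n=L_n$. Then $\liminf\mathcal Q(x)/x=0$, and there are no positive constants $K_1,K_2$ with $K_1x/\log x<\mathcal Q(x)<K_2x/\log x$ for all large $x$.
\end{corollary}

\begin{proof}
For every $K$ we have $\mathcal Q(Kx)=\mathcal Q(x)\le x$ for arbitrarily large $x$. This proves the first statement. It also shows that the two inequalities would imply $KK_1\le K_2$ for every $K$.
\end{proof}

\section{Final thoughts and remarks}
The margin in Section \ref{main} is small. A majorant of level $N^{1/2}$ gives probability $\frac14$ for each group, which leads to intervals of ratio about $3$. Passing the square root is what brings the ratio below $e$.

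We have not bounded the finitely many possible exceptions in Corollary \ref{gaps}, and the constants in the proof are far too large for a direct computation. One also expects that $\max(n_{i+1}-n_i)$ tends to infinity with $n_k$. Already the bound $4$ would, along the present lines, require three consecutive bounded multiples of primes, and our method only produces pairs.

It remains open whether $v_n=L_n$ holds infinitely often, and whether these $n$ have density zero. Theorem \ref{long} shows that if there are infinitely many of them, then the ratio of successive ones is unbounded. Shiu's prediction may still be correct on a logarithmic average, in the sense that the reciprocals of these $n\le x$ have a sum of order $\log\log x$.

\begin{thebibliography}{99}
\bibitem{BFM} W. D. Banks, T. Freiberg, J. Maynard, On limit points of the sequence of normalized prime gaps, Proc. London Math. Soc. 113 (2016).
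\bibitem{Bl} T. F. Bloom, Erd\H os Problems 287 and 291, \url{https://www.erdosproblems.com}.
\bibitem{Da} S. Dasgupta, Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser, arXiv:2303.02037.
\bibitem{vD} W. van Doorn, On the non-monotonicity of the denominator of generalized harmonic sums, arXiv:2411.03073.
\bibitem{Em} M. Emsalem, Sur les id\'eaux dont l'image par l'application d'Artin dans une $\mathbb Z_p$-extension est triviale, J. Reine Angew. Math. 382 (1987).
\bibitem{EG} P. Erd\H os, R. L. Graham, Old and new problems and results in combinatorial number theory, Monogr. Enseign. Math. 28, 1980.
\bibitem{FI} J. Friedlander, H. Iwaniec, Opera de Cribro, Amer. Math. Soc., 2010.
\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz, C. Y. Y\i ld\i r\i m, Small gaps between almost primes, the parity problem, and some conjectures of Erd\H os on consecutive integers, Int. Math. Res. Not. (2011).
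\bibitem{HB} D. R. Heath-Brown, The divisor function at consecutive integers, Mathematika 31 (1984).
\bibitem{Iw1} H. Iwaniec, Rosser's sieve, Acta Arith. 36 (1980).
\bibitem{Iw2} H. Iwaniec, A new form of the error term in the linear sieve, Acta Arith. 37 (1980).
\bibitem{IK} H. Iwaniec, E. Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.
\bibitem{Ku} J. K\"ursch\'ak, A harmonikus sorr\'ol, Mat. Fiz. Lapok 27 (1918).
\bibitem{La} W. M. Lawton, Joint distribution of leftmost digits in positional notation and Schanuel's conjecture, arXiv:2603.03110.
\bibitem{Mat} K. Matom\"aki, Almost primes in almost all very short intervals, J. London Math. Soc. 106 (2022).
\bibitem{Ma} J. Maynard, Small gaps between primes, Ann. of Math. 181 (2015).
\bibitem{Me} J. Merikoski, Limit points of normalized prime gaps, J. London Math. Soc. 102 (2020).
\bibitem{Pa} \L. Pa\'nkowski, Joint universality of the Riemann zeta-function with arbitrary real shift parameters, arXiv:2610.41600.
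\bibitem{Pi} J. Pintz, A note on the distribution of normalized prime gaps, Acta Arith. 184 (2018).
\bibitem{Sh} P. Shiu, The denominators of harmonic numbers, arXiv:1607.02863.
\bibitem{WY} B.-L. Wu, X.-H. Yan, On the denominators of harmonic numbers. IV, C. R. Math. 360 (2022), 53--57.
\end{thebibliography}

\end{document}
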